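\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PLBU}{\mbox{PLB-U}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{One Threshold Suffices:\\
A Short Proof that Greed is Good for Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network has the \PLBU{} property if its degree distribution, averaged over
dyadic intervals, stays below a power law. Chauhan, Friedrich, and Rothenberger
[FSTTCS 2016] proved that for exponents $\beta>2$ this property makes greedy
algorithms constant-factor approximations for \textsc{Minimum Dominating Set},
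\textsc{Maximum Independent Set} and \textsc{Minimum Vertex Cover}. Their proof
goes through a technical estimate, the Potential Volume Lemma.

We give a short, self-contained proof under the same hypotheses and with smaller
constants. It rests on one fact: for a constant $b$ that already occurs in their
bounds, the vertices of degree at least $b$ have total degree less than $n/2$.
Hence every dominating set has at least $n/(2b+2)$ vertices, and the greedy
dominating set is within a factor $1+\ln(2b+2)$ of optimal. The Potential Volume
Lemma is not needed, but it also follows in a few lines.
\end{abstract}

\section{Introduction}

In many large networks the fraction of vertices of degree $k$ decays roughly like
$k^{-\beta}$. To use this in a worst-case analysis, one needs a condition that an
individual graph can be tested for. The $(\alpha,\beta)$-Power Law Graphs of
Aiello, Chung, and Lu~\cite{ACL00} fix the number of vertices of every degree,
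which is more than measured networks satisfy. Brach, Cygan, {\L}\k{a}cki, and
Sankowski~\cite{BCLS16} ask only for an upper bound on the number of vertices
with degree in each interval $[2^d,2^{d+1})$. This condition is known as
\textbf{\PLBU}.

For $(\alpha,\beta)$-Power Law Graphs with $\beta>2$, constant-factor
approximations of \textsc{Minimum Dominating Set} were obtained by Shen et
al.~\cite{SNXT12} and by Gast, Hauptmann, and Karpinski~\cite{GHK15}. Both use
that a small set of vertices has too little total degree to dominate the graph.
Chauhan, Friedrich, and Rothenberger~\cite{CFR16} extended this to all \PLBU{}
graphs with $\beta>2$, with explicit constants.\footnote{Statements, constants and
proofs attributed to~\cite{CFR16} are those of the preprint of October 2016. We
have not compared the proofs in the later journal version. The preprint also has
independent results on random graph models and on hardness of approximation,
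which we do not treat.}

Their tool, the Potential Volume Lemma, bounds the average of a function of the
degrees over a set $S$. Its proof compares $S$ with an extremal fractional degree
sequence, cut off at a bucket that depends on $|S|$. This yields a quotient of two
sums. The numerator is bounded from above using integration by parts, the
denominator is bounded from below, and a third estimate locates the cutoff. The
lemma is then combined with the charging analysis of the greedy algorithm.
Chauhan, Friedrich, and Quinzan~\cite[Lemma~6]{CFQ17} later presented a shorter
calculation, with different constants, for the average degree of a dominating set.
It keeps the cutoff depending on $|S|$ and the three estimates.

\section{Our Contribution}

We replace the moving cutoff by a degree threshold that is fixed in advance.
Vertices below the threshold dominate few vertices each, and all vertices above it
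together have fewer than $n/2$ neighbors. Only this last claim takes a
calculation, and it is a single upper bound on the tail of a series
(Lemma~\ref{lem:threshold}). The extremal sequence, the quotient, the potential
function and the charging argument all disappear.

For \PLBU{} parameters $\beta>2$, $c_1>0$ and $t\ge0$ (see
Definition~\ref{def:plbu}), the bounds of~\cite{CFR16} use the constants
\[
a:=1+\frac{\beta-1}{\beta-2}\cdot
   \frac{1}{1-\bigl(\frac{t+2}{t+1}\bigr)^{1-\beta}}
\qquad\text{and}\qquad
b:=\Bigl(c_1\frac{\beta-1}{\beta-2}\,2^{\beta}(t+1)^{\beta-1}\Bigr)^{\frac1{\beta-2}},
\]
called $a_{\beta,t}$ and $b_{c_1,\beta,t}$ there. Our bounds depend on $b$ alone.
To compare them, we only need $a>1+\frac{\beta-1}{\beta-2}>2$. In each of the next
five statements, the last expression is the bound of~\cite{CFR16}.

\medskip\noindent\textbf{Dominating Set:}
A set $S$ is \emph{dominating} if every vertex outside $S$ has a neighbor in $S$.
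The main results are the following two theorems.

\begin{theorem}\label{thm:size}
Let $G$ be an $n$-vertex graph with no loops or isolated vertices that satisfies
\PLBU{} with $\beta>2$, $c_1>0$ and $t\ge0$. Then every dominating set $S$ of $G$
has
\[
|S|\;\ge\;\frac{n}{2b+2}\;\ge\;\frac{n}{2ab+1}.
\]
\end{theorem}

\begin{theorem}\label{thm:greedy}
For $G$ as in Theorem~\ref{thm:size}, the greedy algorithm approximates
\textsc{Minimum Dominating Set} within a factor of
\[
1+\ln(2b+2)\;\le\;1+\log_3(5)\cdot a\ln(b+1).
\]
\end{theorem}

The variant in which the dominating set must induce a connected subgraph follows
as well.

\begin{corollary}\label{cor:cds}
For connected $G$ as in Theorem~\ref{thm:size}, the greedy algorithm of Ruan et
al.~\cite{RDJ04} approximates \textsc{Minimum Connected Dominating Set} within a
factor of $2+\ln(2b+2)\le2+\ln(2ab+1)$.
\end{corollary}

\noindent\textbf{Independent Set:}
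A set is \emph{independent} if it spans no edge. A greedy algorithm for this
problem stops at an inclusion-maximal independent set, whatever its selection rule.

\begin{corollary}\label{cor:is}
For $G$ as in Theorem~\ref{thm:size}, every maximal independent set has at least
$n/(2b+2)$ vertices and approximates \textsc{Maximum Independent Set} within a
factor of $2b+2\le2ab+1$.
\end{corollary}

\noindent\textbf{Vertex Cover:}
A \emph{vertex cover} is a set of vertices that meets every edge. Here the
guarantee holds for every feasible solution, and thus for the greedy one.

\begin{corollary}\label{cor:vc}
For $G$ as in Theorem~\ref{thm:size}, every vertex cover has at least $n/(2b+2)$
vertices and approximates \textsc{Minimum Vertex Cover} within a factor of
$2b+2\le2ab+1$.
\end{corollary}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Problem} & \textbf{Factor in~\cite{CFR16}}
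  & \multicolumn{2}{l}{\textbf{Factor proved here}}\\
\midrule
Dominating Set & $1+\log_3(5)\,a\ln(b+1)$ & $1+\ln(2b+2)$
  & [Theorem~\ref{thm:greedy}]\\
Connected Dominating Set & $2+\ln(2ab+1)$ & $2+\ln(2b+2)$
  & [Corollary~\ref{cor:cds}]\\
Independent Set & $2ab+1$ & $2b+2$ & [Corollary~\ref{cor:is}]\\
Vertex Cover & $2ab+1$ & $2b+2$ & [Corollary~\ref{cor:vc}]\\
\bottomrule
\end{tabular}
\caption{Guarantees for greedy algorithms on \PLBU{} graphs with $\beta>2$. For
$\beta=3$, $c_1=1$ and $t=0$ we have $a=11/3$ and $b=16$, and the factor in the
first row drops from about $16.2$ to about $4.5$.}
\label{tab:factors}
\end{table}

Table~\ref{tab:factors} summarizes the bounds. Several ingredients are taken from
earlier work. Bounding a dominating set through its total degree is the idea
of~\cite{SNXT12,GHK15}. Comparing a degree sum with a series bucket by bucket is
done, with unspecified constants, in~\cite[Section~3]{BCLS16}. Our bound on the
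greedy algorithm in terms of the optimum (Lemma~\ref{lem:greedy}) is standard.
Bounds of this type were applied to \PLBU{} graphs in~\cite{CFR16} for connected
domination and in~\cite{CFQ17} for an evolutionary algorithm. What we add is the
fixed-threshold argument, with a tail estimate that is accurate enough to recover
all of the explicit constants above.

\section{Preliminaries and Notation}

Graphs $G=(V,E)$ are finite, undirected and loopless, with $n=|V|\ge1$. Parallel
edges are allowed and count towards the degree. The \emph{volume} of $S\subseteq V$
is $\vol(S):=\sum_{v\in S}\deg(v)$. We write $N^+(v)$ for the set consisting of $v$
and its neighbors, and $V_{\ge x}$ for the set of vertices of degree at least $x$.
For an integer $d\ge0$ let $I_d:=\{2^d,\dots,2^{d+1}-1\}$. The \emph{bucket} $V_d$
consists of the vertices whose degree lies in $I_d$.

\begin{definition}[\PLBU~\cite{BCLS16}]\label{def:plbu}
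Let $\beta>1$, $c_1>0$ and $t\ge0$, and put $K:=c_1(t+1)^{\beta-1}$. A graph
satisfies \PLBU{} with these parameters if
\[
|V_d|\le Kn\sum_{i\in I_d}(i+t)^{-\beta}\qquad\text{for all integers }d\ge0.
\]
\end{definition}

In this notation, $b^{\beta-2}=\frac{\beta-1}{\beta-2}\,2^{\beta}K$.

\section{Greedy Algorithms}

\subsection*{High-Degree Vertices in \PLBU{} Networks}

The following lemma is the only place where the power law is used.

\begin{lemma}[Threshold Lemma]\label{lem:threshold}
If $G$ satisfies \PLBU{} with $\beta>2$, then for every real $x>0$,
\[
\vol(V_{\ge x})\le\frac{n}{2(\beta-1)}\Bigl(\frac bx\Bigr)^{\beta-2}.
\]
In particular, $\vol(V_{\ge b})<n/2$.
\end{lemma}

\begin{proof}
Degrees in $V_d$ are at most $2^{d+1}-1$, which is at most $2i-1$ for every
$i\in I_d$. This has two consequences. First, \PLBU{} and $t\ge0$ give
$\vol(V_d)\le2Kn\sum_{i\in I_d}i^{1-\beta}$. Second, if $V_d$ meets $V_{\ge x}$,
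then $2i-1\ge x$ for every $i\in I_d$. We sum over these buckets and use
$i^{1-\beta}\le\int_{i-1/2}^{i+1/2}y^{1-\beta}\,\mathrm dy$, which holds by
convexity:
\[
\vol(V_{\ge x})
\le2Kn\sum_{i\,:\,2i-1\ge x}i^{1-\beta}
\le2Kn\int_{x/2}^{\infty}y^{1-\beta}\,\mathrm dy
=\frac{2^{\beta-1}Kn}{(\beta-2)\,x^{\beta-2}}
=\frac{n}{2(\beta-1)}\Bigl(\frac bx\Bigr)^{\beta-2}.\qedhere
\]
\end{proof}

\subsection{Minimum Dominating Set}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The sets $N^+(v)$ with $v\in S$ cover $V$. Splitting $S$ at degree $b$ and applying
Lemma~\ref{lem:threshold}, we get
\[
n\le|S|+\vol(S)\le|S|+b|S|+\vol(V_{\ge b})\le(b+1)|S|+\frac n2 .
\]
Thus $|S|\ge n/(2b+2)$. Moreover $b>1$: otherwise, as no vertex is isolated, we
would have $\vol(V_{\ge b})=\vol(V)\ge n$. Since $a>2$, it follows that
$2b+2<4b<2ab+1$.
\end{proof}

The greedy algorithm starts with all vertices undominated. In each round it selects
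a vertex $v$ for which $N^+(v)$ contains the most undominated vertices, breaking
ties arbitrarily, and marks these as dominated. It stops when every vertex is
dominated. We include the standard covering argument for it
(cf.~\cite[Lemma~3]{CILS15}).

\begin{lemma}[folklore]\label{lem:greedy}
If a minimum dominating set has $k$ vertices and the greedy algorithm selects $m$
vertices, then $m/k\le1+\ln(n/k)$.
\end{lemma}

\begin{proof}
Let $u_j$ be the number of undominated vertices after $j$ rounds, so that $u_0=n$.
Some $k$ sets $N^+(v)$ cover $V$, so one of them contains at least $u_j/k$
undominated vertices. Hence $u_{j+1}\le(1-1/k)u_j\le e^{-1/k}u_j$ for $j<m$. We
have $m\ge k$, and each of the last $k$ rounds dominates a new vertex. Therefore
\[
k\le u_{m-k}\le n\,e^{-(m-k)/k},
\]
and the claim follows by taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
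Theorem~\ref{thm:size} gives $n/k\le2b+2$, so $m/k\le1+\ln(2b+2)$ by
Lemma~\ref{lem:greedy}. From $b>1$ and $a>2$ we get
$\ln(2b+2)<2\ln(b+1)<\log_3(5)\cdot a\ln(b+1)$.
\end{proof}

This completes the proof of the two main theorems. The connected variant is the
only statement for which we use an outside result, and it is the same one that is
used in~\cite{CFR16}.

\begin{proof}[Proof of Corollary~\ref{cor:cds}]
Let $k_c$ be the minimum size of a connected dominating set. On any connected graph,
the algorithm of Ruan et al.\ returns at most $(2+\ln(n/k_c))\,k_c$
vertices~\cite[proof of Theorem~3.4]{RDJ04}. By Theorem~\ref{thm:size},
$n/k_c\le2b+2\le2ab+1$.
\end{proof}

\subsection{Maximum Independent Set}

\begin{proof}[Proof of Corollary~\ref{cor:is}]
A maximal independent set is dominating, because an undominated vertex could be
added to it. So Theorem~\ref{thm:size} bounds its size from below, while the optimum
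is at most $n$.
\end{proof}

\subsection{Vertex Cover}

\begin{proof}[Proof of Corollary~\ref{cor:vc}]
A vertex outside a vertex cover has at least one neighbor, and that neighbor lies in
the cover. So Theorem~\ref{thm:size} applies to every vertex cover, including a
minimum one, while no cover has more than $n$ vertices.
\end{proof}

\subsection{General Potential Functions}

None of the proofs above needs the Potential Volume Lemma. For completeness, we show
that it follows from the same split at another threshold.

\begin{lemma}[Potential Volume Lemma, cf.~\cite{CFR16}]\label{lem:pvl}
Let $G$ satisfy \PLBU{} with $\beta>2$, let $S\subseteq V$ and $0<M\le\vol(S)$, and
put
\[
B:=\Bigl(c_1\frac{\beta-1}{\beta-2}\,\frac nM\,2^{\beta-1}(t+1)^{\beta-1}\Bigr)^{\frac1{\beta-2}}.
\]
Let $g$ be a non-decreasing function, defined on the positive reals and also at $0$
if $S$ contains an isolated vertex. Suppose that $g$ is differentiable with
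$g'(y)\le g(y)/y$ for $y>0$. Then
\[
\sum_{v\in S}g(\deg(v))\le\Bigl(1+\frac{\beta-1}{\beta-2}\Bigr)g(B)\,|S|.
\]
\end{lemma}

\begin{proof}
Since $(b/B)^{\beta-2}=2M/n$, Lemma~\ref{lem:threshold} gives
$\vol(V_{\ge B})\le M/(\beta-1)$. Hence $\vol(S)\le B|S|+\vol(S)/(\beta-1)$, that is,
\begin{equation}\label{eq:avg}
\vol(S)\le\frac{\beta-1}{\beta-2}\,B\,|S|.
\end{equation}
For $y>0$ we have $0\le g'(y)\le g(y)/y$, so $g(y)\ge0$ and $g(y)/y$ is
non-increasing. Thus $g(y)\le g(B)$ for $y\le B$ and $g(y)\le g(B)\,y/B$ for $y\ge B$.
In both cases $g(y)\le g(B)(1+y/B)$. Now sum over the degrees in $S$ and
apply~\eqref{eq:avg}.
\end{proof}

The version in~\cite{CFR16} assumes in addition that $g(2y)\le c\,g(y)$ for $y\ge2$.
For $h=g+C$ with a constant $C$, it bounds $\sum_{v\in S}h(\deg(v))$ by
$(c\,a\,g(B)+C)\,|S|$. Lemma~\ref{lem:pvl} implies this: the constant $C$ adds
$C|S|$ to both sides, we have $1+\frac{\beta-1}{\beta-2}<a$, and monotonicity forces
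$c\ge1$ unless $g(B)=0$.

\begin{thebibliography}{9}

\bibitem{ACL00}
W.~Aiello, F.~Chung, and L.~Lu.
A random graph model for massive graphs.
In \emph{Proc.\ STOC}, pages 171--180, 2000.

\bibitem{BCLS16}
P.~Brach, M.~Cygan, J.~{\L}\k{a}cki, and P.~Sankowski.
Algorithmic complexity of power law networks.
In \emph{Proc.\ SODA}, 2016. arXiv:1507.02426.

\bibitem{CFQ17}
A.~Chauhan, T.~Friedrich, and F.~Quinzan.
Approximating optimization problems using EAs on scale-free networks.
In \emph{Proc.\ GECCO}, 2017. Cited from arXiv:1704.03664.

\bibitem{CFR16}
A.~Chauhan, T.~Friedrich, and R.~Rothenberger.
Greed is good for deterministic scale-free networks.
In \emph{Proc.\ FSTTCS}, LIPIcs 65, pages 33:1--33:15, 2016. arXiv:1610.04217.
Journal version in \emph{Algorithmica}, 2020, doi:10.1007/s00453-020-00729-z.

\bibitem{CILS15}
D.~Chistikov, Sz.~Iv\'an, A.~Lubiw, and J.~Shallit.
Fractional coverings, greedy coverings, and rectifier networks.
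arXiv:1509.07588, 2015.

\bibitem{GHK15}
M.~Gast, M.~Hauptmann, and M.~Karpinski.
Inapproximability of dominating set on power law graphs.
\emph{Theoretical Computer Science}, 562:436--452, 2015. arXiv:1212.3517.

\bibitem{RDJ04}
L.~Ruan, H.~Du, X.~Jia, W.~Wu, Y.~Li, and K.-I.~Ko.
A greedy approximation for minimum connected dominating sets.
\emph{Theoretical Computer Science}, 329:325--330, 2004.

\bibitem{SNXT12}
Y.~Shen, D.~T.~Nguyen, Y.~Xuan, and M.~T.~Thai.
New techniques for approximating optimal substructure problems in power-law graphs.
\emph{Theoretical Computer Science}, 447:107--119, 2012.

\end{thebibliography}
\end{document}
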